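\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\kd}{k_{\Delta}}
\newcommand{\dP}{\overrightarrow{\mathcal P}}
\newcommand{\dT}{\overrightarrow{\mathcal T}}
\newcommand{\Rep}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tame}{\operatorname{Sing}^{\mathrm t}}

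\title{The weak homotopy types of trace quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maps that occur, up to weak homotopy equivalence, as the quotient map from the directed path space to the trace space between two points of a directed space. They are exactly the maps that are bijective on path components. The directed space can be taken saturated and $T_1$. It can be taken saturated and Hausdorff if the map is also surjective on fundamental groups. For Hausdorff directed spaces this extra condition is necessary whenever the fundamental groups of the target are noncommutatively slender, for instance free or free abelian. The realizations also apply to regular directed paths.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation} In a directed space $X$, certain paths are singled out as the possible executions of a concurrent system \cite{mg,DAT_book}. Forgetting the speed at which such a path is run gives its \emph{trace}. The executions from $u$ to $v$ thus form two spaces, related by a quotient map
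\[
q_{u,v}:\dP(X)(u,v)\longrightarrow\dT(X)(u,v),
\]
which we call the \emph{trace quotient}.

Raussen proved that this map is a homotopy equivalence for realizations of precubical sets \cite[Proposition~2.16]{Raussen}. Gaucher extended the result to saturated directed spaces with a regular map to the directed circle \cite{clock}, and then to any directed space with submetrizable underlying space \cite{clocks} in place of the circle. The latter paper also shows that $q_{u,v}$ is a weak homotopy equivalence when $X$ is saturated and Hausdorff and all its compact subspaces are metrizable.

In the opposite direction, Gaucher found a saturated Hausdorff directed space whose trace space is a square and whose directed path space is not simply connected \cite[Theorem~1.1]{square}; see also \cite[Section~3]{clocks}. This is the only earlier counterexample that we know of. It shows that $q_{u,v}$ can fail to be injective on $\pi_1$. It does not identify the homotopy type of the path space, and it leaves open whether $q_{u,v}$ is always surjective on homotopy groups. We determine all the possibilities.

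\begin{theorem}\label{thm:main}
Let $f:K\to L$ be a continuous map of topological spaces.
\begin{enumerate}
\item The map $f$ is weakly equivalent to a trace quotient $q_{u,v}$ of some directed space $X$ if and only if it is bijective on $\pi_0$. In that case $X$ can be chosen saturated and $T_1$, with $u\ne v$.
\item If $f$ is bijective on $\pi_0$ and surjective on $\pi_1$ at every basepoint, then $X$ can be chosen saturated and Hausdorff, with $u\ne v$.
\item Suppose that the fundamental groups of $L$ are n-slender. If $f$ is weakly equivalent to a trace quotient of a Hausdorff directed space, then $f$ is surjective on $\pi_1$ at every basepoint.
\end{enumerate}
\end{theorem}

All directed spaces here have $\Delta$-generated underlying spaces. The n-slender (noncommutatively slender) groups are recalled in Section~\ref{sec:def}. They include free groups, free abelian groups and torsion-free hyperbolic groups.

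Taking $f$ constant shows that \emph{any} two nonempty path-connected spaces $K$ and $L$ are, up to weak equivalence, the directed path space and the trace space between two points of a saturated directed space. If $L$ is simply connected, this happens in a saturated Hausdorff one. Thus, under the hypotheses of \cite{square}, a weakly contractible trace space is compatible with every connected homotopy type of paths. Likewise, a weakly contractible path space is compatible with every simply connected homotopy type of traces. The map from a point to the circle is realized by a $T_1$ directed space, but by no Hausdorff one.

The theorem has two limits. First, it prescribes the trace space only up to weak equivalence. Some loss of this kind is unavoidable in (1): a quotient map with connected fibers from a locally path-connected space to a semilocally simply connected one is surjective on $\pi_1$ \cite[Theorem~1.1]{CGM}. Second, (2) and (3) classify the Hausdorff case only for targets with n-slender fundamental groups. Statement (3) is false without a hypothesis on $L$ (Proposition~\ref{prop:not-onto}), and we do not determine the exact condition for arbitrary fundamental groups.

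\subsection*{Geometric idea} The construction of \cite{square}, which is a split compact space in the sense of \cite{Koszmider}, takes a family of intervals indexed by a square $B$ and blows up the midpoints of the intervals over a subset $A$. We run it over an arbitrary base. A singular simplex of $B$ lifts to the directed path space exactly when it meets $A$ in a countable set; call such a simplex \emph{tame}. The path space then has the weak homotopy type of the complex of tame simplices. The trace space is $B$, provided that tame paths determine the topology of $B$.

We build $B$ by Quillen's small object argument, with two kinds of cells. An ordinary cell avoids $A$, and it contributes to both homotopy types. A marked cell has its whole interior in $A$, and it contributes only isolated points to the tame complex. Since a marked cell carries no nonconstant tame path in its interior, we have to restore its topology by threading new arcs through its convergent sequences. We choose these sequences in a maximal almost disjoint family, a device that is classical in the theory of sequential spaces \cite{Mrowka,Franklin}. Maximality restores the topology. Almost disjointness ensures that the tame complex changes only by a graph, and a graph can be mapped to $K$ compatibly with $L$ when $f$ is surjective on $\pi_1$. In the general case we force convergence in two steps, as in the Arens space. This sacrifices the Hausdorff property, but it allows the graph to be mapped to $K$ freely.

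\subsection*{Surjectivity and regular directed paths} As recalled in \cite[Introduction]{square}, it is asserted in \cite[Remark~4.6]{reparam} that the trace quotient is surjective on homotopy groups, and the example of \cite{square} is consistent with this assertion. Theorem~\ref{thm:main} disproves it. Example~\ref{ex:sphere} gives a direct counterexample, in which the trace space is a sphere and $q_{u,v}$ is zero on all homotopy groups. Our realizations remain valid for the ordinary compact-open topology, and for regular directed paths modulo increasing homeomorphisms (Corollary~\ref{cor:regular}).

\section{Definitions}\label{sec:def}

Let $I=[0,1]$. Subspaces, products and colimits are formed in ordinary topological spaces. For a space $Y$, we write $\kd Y$ for the same set with the final topology for the paths of $Y$, and we call $Y$ \emph{$\Delta$-generated} if $\kd Y=Y$ \cite{FR}. The spaces $Y$ and $\kd Y$ receive the same continuous maps from finite polyhedra. A space is \emph{functionally Hausdorff} if its continuous maps to $I$ separate points.

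A \emph{directed space} is a $\Delta$-generated space $X$ with a set of \emph{directed paths}. This set contains the constant paths, and it is stable under concatenation and under precomposition with continuous nondecreasing maps $I\to I$. Let $\Rep$ be the convex set of continuous nondecreasing surjections $I\to I$. The directed space is \emph{saturated} if a path $x$ is directed whenever $x\phi$ is directed for some $\phi\in\Rep$.

The space $\dP(X)(u,v)$ is obtained by applying $\kd$ to the set of directed paths from $u$ to $v$ with the compact-open topology. The space $\dT(X)(u,v)$ is its topological quotient by the identifications $x\sim x\phi$, $\phi\in\Rep$. If $X=\kd Z$, the exponential law shows that a map $\sigma:\Delta^n\to\dP(X)(u,v)$ is continuous if and only if $(z,t)\mapsto\sigma(z)(t)$ is continuous into $Z$.

Two maps are \emph{weakly equivalent} if they are joined by a zigzag of commutative squares whose other two sides are weak homotopy equivalences. A group is \emph{n-slender} if every homomorphism to it from the fundamental group of the Hawaiian earring factors through the retraction onto finitely many of the circles. For the examples listed in the introduction, see \cite{Higman,Eda,Corson}.

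We use the standard model structure on simplicial sets \cite{GJ} and write $\Sing Y$ for the singular complex of $Y$. The symbol $\Delta^n$ denotes both the simplicial and the geometric simplex. Sets are regarded as discrete simplicial sets. Trivial cofibrations, that is, injective weak equivalences, are stable under coproducts, pushouts and directed unions. We also need two classical facts.
\begin{itemize}
\item[(F1)] In a countable partition of $\Delta^n$ into closed sets, only one set is nonempty. This is a case of Sierpi\'nski's theorem \cite[Theorem~6.1.27]{Engelking}.
\item[(F2)] Let $Y'$ be obtained from a space $Y$ by attaching simplices along their boundaries. Then the simplicial subset generated by $\Sing Y$ and the characteristic maps includes into $\Sing Y'$ by a weak equivalence. This holds because attaching cells preserves weak equivalences of arbitrary spaces \cite[Appendix~A]{DI}.
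\end{itemize}
Finally, we record the usual subdivision argument in a form that does not mention open covers of the target.

\begin{lemma}\label{lem:subdivision}
Let $\Sigma\subset\Sigma'\subset\Sing Y$ be simplicial subsets stable under precomposition with affine maps of simplices. Suppose that for each $\sigma:\Delta^n\to Y$ in $\Sigma'$, every point of $\Delta^n$ has a neighborhood $\Omega$ such that $\sigma\theta\in\Sigma$ for all affine maps $\theta:\Delta^m\to\Delta^n$ with image in $\Omega$. Then $\Sigma\subset\Sigma'$ is a weak equivalence.
\end{lemma}
\begin{proof}
By Kan's $\mathrm{Ex}^\infty$ construction \cite[Section~III.4]{GJ}, a relative homotopy class is represented by a simplicial map $(M,M_0)\to(\Sigma',\Sigma)$, where $(M,M_0)$ is an iterated barycentric subdivision of $(\Delta^n,\partial\Delta^n)$. This amounts to a continuous map $g:|M|\to Y$. By Lebesgue's lemma, $g$ restricts to an element of $\Sigma$ on every simplex of some further subdivision $M'$.

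Triangulate $|M|\times I$ with $M$ at the bottom and $M'$ at the top, so that the prism over each simplex of $M$ is a subcomplex. Order the vertices compatibly with $M$. The composite of $g$ with the projection to $|M|$ defines a simplicial map from this triangulation to $\Sigma'$. It sends the top and $|M_0|\times I$ into $\Sigma$, so the class is trivial.
\end{proof}

\section{Directed intervals over a marked space}\label{sec:intervals}

A \emph{marked space} is a $T_1$ space $B$ with a family $(\delta_a)_{a\in A}$ of continuous maps $B\to I$ whose zero sets are pairwise disjoint. A subset of $B$ is \emph{tame} if it meets only countably many of these zero sets, and a map to $B$ is tame if its image is. Finite unions of tame sets are tame. The tame singular simplices form a simplicial subset $\Tame B\subset\Sing B$. We call $B$ \emph{admissible} if a subset is open as soon as its inverse image under every tame path is open.

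We associate a directed space with $B$. The construction and the ideas of the next two lemmas are those of \cite[Sections~3--5]{square}, where $B$ is a square. We give the proofs because our $B$ need not be compact or Hausdorff.

Let $c:I\to I$ be affine on each third of $I$, with $c(0)=0$, $c(1/3)=c(2/3)=1/2$ and $c(1)=1$. Put
\begin{gather*}
g_a(b,t)=\delta_a(b)t+(1-\delta_a(b))c(t),\\
F=\{(b,s,(t_a))\in B\times I\times I^A: g_a(b,t_a)=s\text{ for all }a\in A\}.
\end{gather*}
The set $F$ is closed in the product. Let $p:F\to B$ be the projection. If $\delta_a(b)>0$, then $g_a(b,-)$ is an increasing homeomorphism fixing $1/2$; otherwise it is $c$. Hence the compact fiber $p^{-1}(b)$ is mapped homeomorphically onto $I$ by $t_a$ if $\delta_a(b)=0$, and by $s$ if $b$ lies in no zero set. We order the fiber by this \emph{order coordinate}. Along a fiber, every coordinate is nondecreasing and runs from $0$ to $1$.

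Let $Z$ be the quotient of $F\sqcup\{u,v\}$ that identifies $\{s=0\}$ with $u$ and $\{s=1\}$ with $v$, and let $\rho:F\to Z$ be the natural map. The functions $s$ and $t_a$ descend to $Z$, and $Z\setminus\{u,v\}$ is homeomorphic to the open subset $\{0<s<1\}$ of $F$. Using $s$ to separate $u$ and $v$ from the other points, we see that $Z$ is $T_1$, and that it is Hausdorff if $B$ is. The same then holds for $X_B=\kd Z$.

The set $J_b=\rho(p^{-1}(b))$ is an embedded interval in $X_B$, since its order coordinate is continuous on $X_B$. Two distinct intervals meet only in $u$ and $v$. The directed paths of $X_B$ are, by definition, the constant paths and the nondecreasing paths in the intervals $J_b$. When two nonconstant directed paths are composable, their junction is neither $u$ nor $v$, so they lie in the same $J_b$. Thus $X_B$ is a directed space. It is saturated because, for $\phi\in\Rep$, the paths $x$ and $x\phi$ have the same image, and $x$ is nondecreasing if $x\phi$ is.

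Put $P=\dP(X_B)(u,v)$. Each $x\in P$ covers exactly one interval $J_b$; set $Q(x)=b$. Such a path is the composite of an element of $\Rep$ and a fixed increasing parametrization of $J_b$. The fibers of the surjection $Q:P\to B$ are therefore the traces. The map $Q$ is continuous, since on the open set $\{x:x(t)\ne u,v\}$ it is evaluation at $t$ followed by $p$.

\begin{lemma}\label{lem:only-tame}
For every singular simplex $\sigma$ of $P$, the simplex $Q\sigma$ is tame.
\end{lemma}
\begin{proof}
Let $e:\Delta^n\times I\to Z$ be the adjoint of $\sigma$. The sets $U_a=\{s=1/2,\ t_a>1/2\}$ are open in the slice $\{s=1/2\}$ of $Z$. The set $U_a$ meets $J_b$ exactly when $\delta_a(b)=0$, so the $U_a$ are pairwise disjoint. Moreover, $e^{-1}(U_a)$ is nonempty whenever $\delta_a$ vanishes somewhere on the image of $Q\sigma$. The space $e^{-1}\{s=1/2\}$ is second countable, so this happens for only countably many $a$.
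\end{proof}

\begin{lemma}\label{lem:trivialization}
For every tame subset $C\subset B$, there is a continuous map $h:Z\to I$ such that $\Theta=(p,h\rho):p^{-1}(C)\to C\times I$ is a homeomorphism, increasing on each fiber.
\end{lemma}
\begin{proof}
List the indices whose zero sets meet $C$ as a finite or infinite sequence $(a_k)$, and put
\[
h=\frac{s+\sum_k2^{-k}t_{a_k}}{1+\sum_k2^{-k}}.
\]
Over each point of $C$, the order coordinate occurs in $h$ with positive weight. So $h$ increases strictly from $0$ to $1$ on the fiber, and $\Theta$ is a continuous bijection. The same formula defines a continuous map $I\times I^A\to I$. This map is proper, so its product with $\id_C$ is closed. Since $\Theta$ is the restriction of this product to a closed subset, $\Theta$ is closed.
\end{proof}

\begin{proposition}\label{prop:model}
The map $\Sing P\to\Tame B$ induced by $Q$ is a trivial Kan fibration. If $B$ is admissible, then $Q$ induces a homeomorphism $\dT(X_B)(u,v)\cong B$.
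\end{proposition}
\begin{proof}
Let $\sigma:\Delta^n\to B$ be tame, and let $\tau:\partial\Delta^n\to P$ lift its boundary. Apply Lemma~\ref{lem:trivialization} to the image of $\sigma$. For $z\in\partial\Delta^n$, put $\phi_z=h\circ\tau(z)\in\Rep$. Let $z_0$ be the barycenter, and extend this family over $\Delta^n$ by
\[
\phi_{z_0}=\id,\qquad \phi_{(1-r)z_0+rz}=(1-r)\id+r\phi_z\quad(r\in I,\ z\in\partial\Delta^n).
\]
Then $\widetilde\sigma(z)(t)=\rho\Theta^{-1}(\sigma(z),\phi_z(t))$ defines a continuous lift of $\sigma$ extending $\tau$. This proves the first assertion.

In particular, every tame path lifts to $P$. If $Q^{-1}(U)$ is open, then $U$ has open inverse image under every tame path. So $Q$ is a quotient map when $B$ is admissible.
\end{proof}

\begin{example}\label{ex:sphere}
Let $B$ be the unit $n$-sphere, $n\geq2$, let $A\subset B$ be a round circle that is not a great circle, and put $\delta_a(b)=\min\{1,\|b-a\|\}$. A minimizing geodesic meets $A$ at most twice. Joining consecutive terms by such geodesics, we see that every convergent sequence and its limit lie on a tame path. Hence $B$ is admissible, and the trace space of $X_B$ is homeomorphic to the sphere. A tame map to $B$ is never surjective, so it is nullhomotopic. Thus $q_{u,v}$ is zero on $\pi_k$ for all $k\geq1$.
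\end{example}

\section{Ordinary cells and marked cells}\label{sec:cells}

In this section and the next, $f:K\to L$ is a Kan fibration between Kan complexes that is bijective on $\pi_0$. In particular, it is surjective on vertices. A \emph{labelling} of a marked space $B$ is a commutative square
\begin{equation}\label{eq:labelling}
\begin{tikzcd}
\Tame B\arrow[r,"\kappa"]\arrow[d,hook]&K\arrow[d,"f"]\\
\Sing B\arrow[r,"\lambda"']&L.
\end{tikzcd}
\end{equation}
Our aim is an admissible labelled space for which $\kappa$ and $\lambda$ are trivial fibrations.

A marked space $B'$ is an \emph{extension} of $B$ if $B$ is a closed subspace of $B'$, each $\delta_a$ of $B$ is the restriction of the function of $B'$ with the same index, and the other functions of $B'$ equal $1$ on $B$. A subset of $B$ is then tame in $B$ if and only if it is tame in $B'$.

\begin{lemma}\label{lem:extend}
Let $Y_1\to Y_2$ be a continuous injection of marked spaces that preserves and reflects tameness. Let $\Tame Y_1\subset G\subset\Tame Y_2$ be a simplicial subset such that
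\begin{equation}\label{eq:two-equivalences}
G\subset\Tame Y_2\qquad\text{and}\qquad G\cup\Sing Y_1\subset\Sing Y_2
\end{equation}
are weak equivalences. If $(\kappa,\lambda)$ is a labelling of $Y_1$, then every extension of $\kappa$ to $G$ is part of a labelling of $Y_2$ extending $(\kappa,\lambda)$.
\end{lemma}
\begin{proof}
Extend $\kappa$ from $G$ to $\Tame Y_2$, using that $K$ is Kan. The maps $f\kappa$ and $\lambda$ agree on $\Tame Y_2\cap\Sing Y_1=\Tame Y_1$, so they define a map from $H=\Tame Y_2\cup\Sing Y_1$ to $L$. The inclusion $G\cup\Sing Y_1\subset H$ is a pushout of $G\subset\Tame Y_2$. Hence $H\subset\Sing Y_2$ is a trivial cofibration, and the map to $L$ extends.
\end{proof}

\begin{lemma}\label{lem:tame-cells}
Suppose that a marked space $Y_2$ is obtained from a subspace $Y_1$, with the restricted marking, by attaching simplices whose characteristic maps are tame. Let $G$ be generated by $\Tame Y_1$ and these characteristic maps. Then both inclusions \eqref{eq:two-equivalences} are weak equivalences.
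\end{lemma}
\begin{proof}
The second inclusion is (F2). For the first, take finitely many of the cells and a tame subset $C\subset Y_1$ containing their boundaries. The union of $C$ and these cells is a tame subspace of $Y_2$, and it is obtained from $C$ by attaching them. Such subspaces form a directed family, and every tame simplex lies in one of them. Apply (F2) to each and pass to the union.
\end{proof}

Whenever we attach a simplex to $B$ along $\chi:\partial\Delta^n\to B$, we extend a continuous function $\delta:B\to I$ by
\begin{equation}\label{eq:cone}
\delta(z_0)=1,\qquad\delta((1-r)z_0+rz)=1-r+r\,\delta(\chi(z))\quad(r\in I,\ z\in\partial\Delta^n).
\end{equation}
The extension has no zero in the open cell. Attaching cells preserves the $T_1$ property. It also preserves the functionally Hausdorff property, by \eqref{eq:cone} and the existence of bump functions on open cells.

A \emph{lifting problem} for $\kappa$ consists of $\chi:\partial\Delta^n\to\Tame B$ and an $n$-simplex $k$ of $K$ with boundary $\kappa\chi$. A \emph{solution} is a tame simplex with boundary $\chi$ and label $k$. Lifting problems for $\lambda$ are defined in the same way, with $\Sing B$ and $L$.

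\begin{lemma}[ordinary cells]\label{lem:ordinary}
Let $B$ be admissible and labelled. Attach one simplex for each lifting problem for $\kappa$, and extend the $\delta_a$ by \eqref{eq:cone}. The result is an admissible extension of $B$. It has a labelling that extends the given one and for which all these problems are solved.
\end{lemma}
\begin{proof}
The characteristic maps are tame, since the attaching maps are tame and the open cells contain no zero. As simplices are $\Delta$-generated, the new space is admissible. Label each characteristic map by the prescribed simplex of $K$, and apply Lemmas~\ref{lem:tame-cells} and~\ref{lem:extend}.
\end{proof}

Now let $B$ be admissible and labelled, and consider a set of lifting problems for $\lambda$ of dimensions $n\geq1$. Let $Y$ be obtained from $B$ by attaching one simplex $D_j$ for each of them, and let $e_j$ be its interior. Extend the old functions by \eqref{eq:cone}. For every point $a\in e_j$, introduce a new function $\delta_a$, equal to $1$ outside $e_j$ and given on $D_j$ by
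\[
\delta_a(z)=\min\{1,\|z-a\|/\dist(a,\partial D_j)\}.
\]
Its zero set is $\{a\}$. Thus $Y$ is an extension of $B$, and a tame subset of $Y$ has only countably many points outside $B$.

\begin{lemma}[marked cells]\label{lem:marked}
The simplicial set $\Tame Y$ is the disjoint union of $\Tame B$ and the discrete set $Y\setminus B$. The labelling of $B$ extends to a labelling of $Y$ for which the given problems are solved.
\end{lemma}
\begin{proof}
If $\sigma$ is a tame simplex, then $\sigma^{-1}(B)$ and the nonempty sets $\sigma^{-1}(a)$, $a\notin B$, form a countable closed partition. So the first assertion follows from (F1). Send each characteristic map to the prescribed simplex of $L$, and extend $\lambda$ to $\Sing Y$ by (F2). For $a\in Y\setminus B$, let $\kappa(a)$ be any vertex over $\lambda(a)$.
\end{proof}

\section{Arcs through convergent sequences}\label{sec:arcs}

The space $Y$ is not admissible. We keep the preceding notation and enlarge $Y$ in two ways.

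For each $j$, consider the infinite subsets $S=\{a^S_1,a^S_2,\dots\}$ of $e_j$, enumerated without repetition, that converge in $D_j$ to a point outside $S$. Let $a^S_\infty\in Y$ be the image of the limit. By Zorn's lemma, choose a maximal family of such sets with pairwise finite intersections. Let $\cS$ be the union of these families over all $j$. Put $N=\{0\}\cup\{1/n:n\geq1\}$.

The space $B'$ is the quotient of the disjoint union of $Y$ and one interval $\beta_S$ for each $S\in\cS$ by the identifications
\[
\beta_S(1/n)=a^S_n,\qquad\beta_S(0)=a^S_\infty.
\]
The space $B''$ is the quotient of the disjoint union of $Y$, one interval $\alpha_S$ for each $S\in\cS$, and one interval $\beta_i$ for each pair $i=(S,m)$ with $m\geq1$, by the identifications
\[
\alpha_S(0)=a^S_\infty,\qquad\beta_i(1/n)=a^S_n,\qquad\beta_i(0)=\alpha_S(1/m).
\]
We write $y_i=\beta_i(0)$. In both spaces, $Y$ and each interval are mapped injectively. We call these intervals the \emph{arcs}.

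Both spaces have a continuous retraction $r$ onto $Y$. It sends $\alpha_S$ to $a^S_\infty$, and it sends $\beta_S$ or $\beta_{(S,m)}$ to the polygonal path in $D_j$ through the points $a^S_n$ and their limit. Let $d$ be the continuous function equal to $0$ on $Y$ and to $\dist(t,N)$ on each arc. We mark $B'$ and $B''$ by the functions $\min\{1,\delta_ar+d\}$. Their zero sets are pairwise disjoint. Every arc is tame, because $d$ vanishes at only countably many of its points.

We will use the following observation. A set with at most one point in each of the sets $\beta(I\setminus N)$, where $\beta$ ranges over the arcs $\beta_S$ or $\beta_i$, and with no other point, is closed, and so are all its subsets. By compactness, \emph{the image of a singular simplex meets only finitely many of the sets $\beta(I\setminus N)$}.

\begin{lemma}\label{lem:admissible}
The spaces $B'$ and $B''$ are admissible extensions of $B$. If $B$ is functionally Hausdorff, so is $B'$.
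\end{lemma}
\begin{proof}
A point, or a closed subset of $B$, has closed inverse image in $Y$ and finite inverse image in each arc. So both spaces are $T_1$ and contain $B$ as a closed subspace. If $B$ is functionally Hausdorff, so is $Y$. The points of $B'$ are then separated by the functions factoring through $r$ and by bump functions on the sets $\beta_S(I\setminus N)$.

Let $U$ be a subset of $B'$ or $B''$ with open inverse image under every tame path. Then $U\cap B$ is open in $B$, and $U$ has open inverse image in every arc. Suppose that its inverse image $U_j$ in some $D_j$ is not open. Since $U_j\cap\partial D_j$ is open in $\partial D_j$, there is an injective sequence in $e_j\setminus U_j$ converging to a point of $U_j$. By maximality, some $S\in\cS$ contains infinitely many of its terms. The set $S$ has the same limit, so $a^S_\infty\in U$.

In $B'$, the arc $\beta_S$ now shows that $U$ contains almost all points of $S$. In $B''$, the arc $\alpha_S$ shows that $U$ contains some $y_{(S,m)}$, and then $\beta_{(S,m)}$ gives the same conclusion. In both cases we have a contradiction. Hence $U$ is open.
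\end{proof}

\begin{proposition}\label{prop:hausdorff-step}
Suppose that $B$ is functionally Hausdorff and that $f$ is surjective on $\pi_1$ at every vertex. Then the labelling of $Y$ extends to $B'$.
\end{proposition}
\begin{proof}
Since $B'$ is Hausdorff, its arcs are closed embedded intervals. For a finite subset $\cS_0\subset\cS$, consider the closed subspace
\[
B(\cS_0)=B\cup\bigcup_{S\in\cS_0}\beta_S(I).
\]
By almost disjointness, each of these arcs meets $B$ and the other ones in finitely many points. Cutting at those points exhibits $B(\cS_0)$ as $B$ with a finite graph $H$ attached. Regard $H$ as a simplicial subset of $\Tame B(\cS_0)$, and consider
\[
\Tame B\cup H\ \subset\ \Tame B\cup\bigcup_{S\in\cS_0}\Sing\beta_S(I)\ \subset\ \Tame B(\cS_0).
\]
The composite is a weak equivalence, by Lemma~\ref{lem:tame-cells} applied to the vertices and then to the edges. The first inclusion is a pushout of inclusions of subdivided intervals in $\Sing I$. Hence the second inclusion is a weak equivalence.

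Let $\sigma$ be a nonconstant tame simplex of $B'$. Its image meets $\beta_S(I\setminus N)$ only for $S$ in a finite set $\cS_0$. Outside $B(\cS_0)$, it takes only countably many values, all in $Y\setminus B$. By (F1), its image lies in $B(\cS_0)$. Thus $\Tame B'$ is the directed union of the $\Tame B(\cS_0)$, together with one isolated vertex for each point of $Y\setminus B$ lying on no arc. It follows that
\[
\Gamma=\Tame Y\cup\bigcup_{S\in\cS}\Sing\beta_S(I)\ \subset\ \Tame B'
\]
is a weak equivalence.

The simplicial set $\Gamma$ is obtained from $\Tame Y$ by attaching one copy of $\Sing I$ for each $S$, along the discrete set $N$. The affine edges from $0$ to $1/n$, $n\geq1$, generate a contractible simplicial subset of $\Sing I$ with vertex set $N$. Let $G$ be obtained from $\Tame Y$ by adding these edges for every $S$. Then $G\subset\Gamma$, and hence $G\subset\Tame B'$, is a trivial cofibration.

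Extend $\lambda$ to $\Sing B'$ as $\lambda\circ\Sing r$. By the homotopy exact sequence, the fibers of $f$ are connected. So $f$ has the right lifting property for $\partial\Delta^1\subset\Delta^1$, and $\kappa$ extends over the new edges of $G$ as a lift of $\lambda$. Since $f$ is a Kan fibration, this lift extends to $\Tame B'$.
\end{proof}

We turn to $B''$, and show that each of its arcs has the homotopical effect of freely attached edges. Let $W$ be the set $B''$ with the finer topology obtained by gluing $Y$, the arcs $\alpha_S$, and only the parts $(0,1]$ of the arcs $\beta_i$. Thus $W$ is obtained from $Y$ by attaching the vertices $\alpha_S(1)$, the edges $\alpha_S$, and the edges $\beta_i|_{[1/(n+1),1/n]}$. We give $W$ the marking of $B''$.

Choose pairwise disjoint intervals $O_m\subset(0,1]$, open in $I$, with $1/m\in O_m$. For $i=(S,m)$, let
\[
V_i=\alpha_S(O_m)\cup\beta_i(I),
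\]
topologized as the wedge of the two intervals at $y_i$. The inclusion $V_i\to B''$ is continuous and tame. Because $S$ is a discrete subspace of $Y$, the topology induced by $W$ on the set $V_i$ is that of the disjoint union
\begin{equation}\label{eq:cut}
V_i^\circ=\alpha_S(O_m)\sqcup\beta_i((0,1])
\end{equation}
of two ordinary intervals.

\begin{lemma}\label{lem:sequences}
Let $w_k\to w$ in $B''$. Then either a subsequence converges to $w$ in $W$, or $w=y_i$ for some $i$ and a subsequence has the form $\beta_i(t_k)$ with $t_k\to0$.
\end{lemma}
\begin{proof}
Since $B''$ is $T_1$, we may assume that the $w_k$ are pairwise distinct and different from $w$. Partition $B''$ into the following strata: $B$, the cells $e_j$, the sets $\alpha_S((0,1])$, and the sets $\beta_i(I\setminus N)$. A set that avoids $B$ and has at most one point in each stratum is closed, because its inverse image in each $D_j$ and each arc is finite. So infinitely many $w_k$ lie in one stratum, and we may assume that all of them do.

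If this stratum is $B$, the result is clear, since $B$ is a closed subspace of both $B''$ and $W$. Otherwise, pass to a subsequence whose parameters converge in $D_j$ or in $I$, and let $w'$ be the image of the limit parameter.

If the stratum lies in an arc, then $\{w_k\}_k\cup\{w'\}$ is closed, because its inverse images in $Y$ and in each of the other arcs are finite. So $w=w'$, and one of the two alternatives holds.

Suppose finally that the stratum is $e_j$. Let $E$ consist of the points $w_k$, the point $w'$, and those $y_{(S,m)}$ for which $S$ contains infinitely many $w_k$. Note that $a^S_\infty=w'$ for every such $S$. The inverse image of $E$ in $Y$ is closed. Its inverse image in each arc is a subset of $N$ that contains $0$ if it is infinite. Thus $E$ is closed, and $w\in E$. If $w=w'$, the first alternative holds. If $w=y_{(S,m)}$, the second one does.
\end{proof}

\begin{lemma}\label{lem:local}
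Let $\sigma:\Delta^n\to B''$ be continuous. Every point $z\in\Delta^n$ has a neighborhood on which $\sigma$ is a continuous map to $W$ or to some $V_i$.
\end{lemma}
\begin{proof}
Suppose first that $\sigma(z)=y_i$, with $i=(S,m)$. The set $\alpha_S(O_m)$ is a neighborhood of $y_i$ in $W$. By Lemma~\ref{lem:sequences}, no sequence outside $V_i$ converges to $y_i$ in $B''$. So $\sigma$ maps a convex neighborhood $\Omega$ of $z$ into $V_i$. The set $V_i$ contains no $y_{i'}$ with $i'\ne i$. By Lemma~\ref{lem:sequences} and \eqref{eq:cut}, a sequence in $V_i$ that converges in $B''$ to a point of $V_i$ therefore has a subsequence converging to that point in $V_i$. Hence $\sigma:\Omega\to V_i$ is continuous.

Let $\Lambda$ be the finite set of indices $i$ such that the image of $\sigma$ meets $\beta_i(I\setminus N)$. It remains to show that $\sigma$ is continuous into $W$ at every point $z$ of the open set where $\sigma(z)\notin\{y_i:i\in\Lambda\}$. If $\sigma(z)$ is none of the $y_i$, this follows from Lemma~\ref{lem:sequences}. If $\sigma(z)=y_i$ with $i\notin\Lambda$, take $\Omega$ as above. The connected set $\sigma(\Omega)$ lies in the component of $y_i$ in $V_i\setminus\beta_i(I\setminus N)$. This component is $\alpha_S(O_m)$, which maps continuously to $W$.
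\end{proof}

\begin{proposition}\label{prop:general-step}
The labelling of $Y$ extends to $B''$.
\end{proposition}
\begin{proof}
In any labelled space, the $\kappa$-labels of two points of the same path component are joined by an edge of $K$. Indeed, their images in $L$ lie in the same component, $f$ is injective on $\pi_0$, and $K$ is Kan.

We first extend the labelling to $W$. Give the vertex $\alpha_S(1)$ the label $\kappa(a^S_\infty)$, and the edge $\alpha_S$ the degenerate label. The ends of each remaining edge lie in one cell $e_j$, so $\kappa$ extends over that edge. Lemmas~\ref{lem:tame-cells} and~\ref{lem:extend}, applied to the vertices and then to the edges, give a labelling of $W$.

Next, consider the simplicial subsets
\[
\Sigma=\Sing W\cup\bigcup_i\Sing V_i,\qquad
\Sigma^{\mathrm t}=\Sigma\cap\Tame B''=\Tame W\cup\bigcup_i\Sing V_i
\]
of $\Sing B''$. By Lemmas~\ref{lem:local} and~\ref{lem:subdivision}, the inclusions $\Sigma\subset\Sing B''$ and $\Sigma^{\mathrm t}\subset\Tame B''$ are weak equivalences.

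By \eqref{eq:cut}, we have $\Sing V_i\cap\Sing W=\Sing V_i^\circ$. For $i\ne i'$, the set $V_i\cap V_{i'}$ is countable, so the simplices common to $\Sing V_i$ and $\Sing V_{i'}$ are constant and belong to $\Tame W$. Let $G$ be obtained from $\Tame W$ by adding each path $\beta_i$ as one edge. Then both $G\subset\Sigma^{\mathrm t}$ and $G\cup\Sing W\subset\Sigma$ are pushouts of the coproduct of the inclusions
\[
\Sing V_i^\circ\cup\{\beta_i\}\ \subset\ \Sing V_i.
\]
The left side consists of two contractible simplicial sets joined by an edge, and the right side is contractible. So these inclusions are trivial cofibrations, and $G$ satisfies \eqref{eq:two-equivalences} for the injection $W\to B''$.

The ends $y_i$ and $a^S_1$ of $\beta_i$ are joined by a path in $W$, through $\alpha_S$ and the closed cell $D_j$. Hence $\kappa$ extends to $G$, and Lemma~\ref{lem:extend} applies.
\end{proof}

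\section{Constraints on the trace quotient}

In this section $X$ is any directed space, not necessarily saturated. We fix $u,v\in X$ and write $q:P\to T$ for the trace quotient.

\begin{lemma}\label{lem:pi0}
The fibers of $q$ are path-connected, and $q$ is bijective on $\pi_0$.
\end{lemma}
\begin{proof}
The path $r\mapsto x\circ((1-r)\id+r\phi)$ joins $x$ to $x\phi$ inside a fiber. So the path components of $P$ are unions of fibers. They are open, because $P$ is $\Delta$-generated. Their images therefore partition $T$ into open path-connected sets.
\end{proof}

The next proof is a version of the classical argument that curves at Fr\'echet distance zero have a common reparametrization.

\begin{lemma}\label{lem:T-hausdorff}
If $X$ is Hausdorff, so is $T$.
\end{lemma}
\begin{proof}
For open sets $U_1,\dots,U_n$ of $X$, let $O(U_1,\dots,U_n)$ be the set of $x\in P$ that admit a subdivision $0=t_0\leq\dots\leq t_n=1$ with $x([t_{i-1},t_i])\subset U_i$ for all $i$. This set is open. For $\phi\in\Rep$, it contains $x$ if and only if it contains $x\phi$. So it is the inverse image of an open subset of $T$.

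Suppose that $q(x)$ and $q(y)$ have no disjoint neighborhoods. The set $R=\{(s,t):x(s)=y(t)\}$ is closed in $I^2$. Fix $n$, and put $H_i=[(i-1)/n,i/n]$. Choose open sets $U_i\supset x(H_i)$ and $U'_j\supset y(H_j)$ such that $U_i\cap U'_j=\varnothing$ whenever the compact sets $x(H_i)$ and $y(H_j)$ are disjoint. By assumption, some path belongs to both $O(U_1,\dots,U_n)$ and $O(U'_1,\dots,U'_n)$. Merging its two subdivisions gives a chain of pairs $(i,j)$ from $(1,1)$ to $(n,n)$, each step raising one index by $1$, with $U_i\cap U'_j\ne\varnothing$ throughout. Each of the corresponding squares $H_i\times H_j$ meets $R$.

The union of these squares contains a coordinatewise nondecreasing path $(\phi_n,\psi_n)$ from $(0,0)$ to $(1,1)$. Parametrize it so that $\phi_n+\psi_n=2\id$; both coordinates are then $2$-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges to a pair $(\phi,\psi)$ of elements of $\Rep$. This pair takes its values in $R$. Thus $x\phi=y\psi$, and $q(x)=q(y)$.
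\end{proof}

\begin{proposition}\label{prop:slender}
Suppose that $X$ is Hausdorff and that $\pi_1(T,q(x_0))$ is n-slender. Then $q_*:\pi_1(P,x_0)\to\pi_1(T,q(x_0))$ is surjective.
\end{proposition}
\begin{proof}
Call a path in $T$ \emph{good} if it is homotopic, relative to its endpoints, to the image of a path in $P$. Since the fibers of $q$ are path-connected, good paths are stable under concatenation and reversal, and a good loop at $q(x_0)$ represents an element of the image of $q_*$.

Let $\gamma$ be a loop at $q(x_0)$, and write $\gamma[t,t']$ for its portion run from $t$ to $t'$. It suffices to show that, for each $t$, the path $\gamma[t,t']$ is good for all $t'$ near $t$. Suppose instead that $t_k\to t$ and that no $\gamma[t,t_k]$ is good.

We claim that, after passing to a subsequence, there are a path $\alpha$ in $P$ and a sequence $r_k\to r$ in $I$ such that
\[
q\alpha(r_k)=\gamma(t_k),\qquad q\alpha(r)=\gamma(t).
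\]
If $\gamma(t_k)=\gamma(t)$ infinitely often, take $\alpha$ constant. Otherwise we may assume that $E=\{\gamma(t_k)\}_k$ does not contain $\gamma(t)$, so that $E$ is not closed. As $q$ is a quotient map and $P$ is $\Delta$-generated, $(q\alpha)^{-1}(E)$ is not closed for some path $\alpha$. Choose $r_l\to r$ with $q\alpha(r_l)=\gamma(t_{k_l})$ and $q\alpha(r)\notin E$. Since $T$ is Hausdorff by Lemma~\ref{lem:T-hausdorff}, no index occurs infinitely often among the $k_l$. Uniqueness of limits then gives $q\alpha(r)=\gamma(t)$, which proves the claim.

Let $\omega_k$ be the loop $\gamma[t,t_k]$ followed by $(q\alpha)[r_k,r]$. Every neighborhood of $\gamma(t)$ contains almost all these loops, so they define a continuous map from the Hawaiian earring to $T$. By n-slenderness, almost all $\omega_k$ are nullhomotopic. For those $k$, the path $\gamma[t,t_k]$ is good, a contradiction.
\end{proof}

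\begin{proposition}\label{prop:not-onto}
There is a saturated Hausdorff directed space with a trace quotient that is not surjective on $\pi_1$.
\end{proposition}
\begin{proof}
Let $B=\{0,1\}$ with the empty marking, and let $Y=I$ be obtained by attaching one marked $1$-cell. Form $B'$ as in Section~\ref{sec:arcs}; no labelling is needed for this. The space $B'$ is Hausdorff, admissible and path-connected. By Proposition~\ref{prop:model} and Lemma~\ref{lem:pi0}, there is a tame path from $1$ to $0$. Let $\omega$ be the loop that runs through $Y$ and returns along this path. By Lemma~\ref{lem:only-tame}, it suffices to show that $\omega$ is not homotopic to a tame loop.

Such a homotopy would lie in the union $B_1$ of $Y$ and finitely many arcs. These arcs meet $Y$ in a countable closed set, so they miss an open interval $e\subset(0,1)$. Collapsing $B_1\setminus e$ gives a continuous map from $B_1$ to a circle. A tame path misses some point of $e$. Hence $\omega$ has degree $\pm1$ and every tame loop has degree $0$, a contradiction.
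\end{proof}

\section{Realizing a prescribed map}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity in (1) is Lemma~\ref{lem:pi0}, and (3) is Proposition~\ref{prop:slender}.

For the existence statements, factor $\Sing f$ as a trivial cofibration followed by a Kan fibration. This reduces us to a Kan fibration $f:K\to L$ between Kan complexes, bijective on $\pi_0$, and also surjective on $\pi_1$ in case (2).

We construct admissible labelled spaces $B_0\subset B_1\subset\cdots$, each an extension of the preceding one, starting from $B_0=\varnothing$. Given $B_k$, first apply Lemma~\ref{lem:ordinary}. Then apply Lemma~\ref{lem:marked} to all the lifting problems for $\lambda$ of positive dimension in the resulting space. Finally add arcs. In case (1), let $B_{k+1}$ be the space $B''$, labelled by Proposition~\ref{prop:general-step}. In case (2), let it be $B'$, labelled by Proposition~\ref{prop:hausdorff-step}. By Lemma~\ref{lem:admissible}, $B_{k+1}$ is admissible, and in case (2) it is functionally Hausdorff.

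Let $B$ be the colimit of the $B_k$. It is $T_1$, and the functions $\delta_a$ glue to a marking that makes it an extension of every $B_k$. It is admissible because each $B_k$ is. Every continuous map $B_k\to I$ extends to $B_{k+1}$, by \eqref{eq:cone} and the retraction $r$, and hence to $B$. So $B$ is functionally Hausdorff in case (2).

Since the $B_k$ are closed $T_1$ subspaces, every singular simplex of $B$ lies in one of them. The labellings therefore assemble to a labelling $(\kappa,\lambda)$ of $B$, and every lifting problem for $B$ is already posed in some $B_k$. By construction, all lifting problems for $\kappa$ have solutions, and so do all those of positive dimension for $\lambda$. The map $\lambda$ is surjective on vertices because $f\kappa$ is. Thus $\kappa$ and $\lambda$ are trivial fibrations.

Take $X=X_B$. It is saturated and $T_1$, it is Hausdorff in case (2), and $u\ne v$. Proposition~\ref{prop:model} gives a commutative diagram
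\[
\begin{tikzcd}[column sep=large]
\Sing\dP(X)(u,v)\arrow[r,"\simeq"]\arrow[d,"\Sing q_{u,v}"']&\Tame B\arrow[r,"\kappa","\simeq"']\arrow[d,hook]&K\arrow[d,"f"]\\
\Sing\dT(X)(u,v)\arrow[r,"\cong"']&\Sing B\arrow[r,"\lambda"',"\simeq"]&L.
\end{tikzcd}
\]
Geometric realization and the natural weak equivalence $|\Sing(-)|\to\id$ turn it into the required zigzag.
\end{proof}

\begin{remark}\label{rem:co}
The argument for the continuity of $Q$ in Section~\ref{sec:intervals} uses only the compact-open topology. With that topology the path space has the same singular simplices as $P$. So Proposition~\ref{prop:model} holds for it as well.
\end{remark}

A nonconstant path is \emph{regular} if it is constant on no nondegenerate interval.

\begin{corollary}\label{cor:regular}
For the directed spaces constructed in Theorem~\ref{thm:main}(1) and (2), the quotient map from the regular directed paths from $u$ to $v$ to their orbits under increasing homeomorphisms of $I$ is also weakly equivalent to $f$. Both this map and $q_{u,v}$ remain weakly equivalent to $f$ when the path spaces carry the ordinary compact-open topology. The same variants apply to Example~\ref{ex:sphere}.
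\end{corollary}
\begin{proof}
The regular directed paths from $u$ to $v$ in $X_B$ are the increasing homeomorphisms from $I$ onto the intervals $J_b$. Their orbits are thus the fibers of the restriction of $Q$. The increasing homeomorphisms of $I$ form a convex subset of $\Rep$ containing the identity. So the lift $\widetilde\sigma$ in the proof of Proposition~\ref{prop:model} consists of regular paths whenever $\tau$ does, and that proposition holds for regular paths. Remark~\ref{rem:co} applies to both versions. In every case the quotient is $B$, and the singular complex of the path space maps to $\Tame B$ by a trivial fibration.
\end{proof}

\end{document}
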